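\documentclass{amsart}
\usepackage{amssymb, amsmath}

\title[Small points and minimally critical maps]{Small points and the critical height of minimally critical maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Qbar}{\overline{\QQ}}
\renewcommand{\AA}{\mathbb{A}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\MinCrit}{\operatorname{MinCrit}}
\newcommand{\Mod}{\mathsf{M}_d^N}
\newcommand{\hcrit}{\hat{h}_{\mathrm{crit}}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\Y}{\mathbf{Y}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\begin{document}

\begin{abstract}
Ingram proved that the critical height of an endomorphism $f(\X)=A\X^d$ of $\PP^N$ is comparable to its moduli height, provided that $d>N^2+N+1$. We give a short, elementary proof, in which each branch hyperplane is recovered from $N$ of its points of small canonical height. A weighted form of the argument extends the theorem to all $d>N+1$.
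\end{abstract}

\maketitle

Up to conjugacy, the rational functions with only two critical points, studied by Milnor~\cite{milnor}, are the compositions of a power map with a M\"obius transformation. The same recipe in dimension $N$ produces the maps
\[f_A(\X)=A\X^d,\qquad A\in\PGL_{N+1}(\Qbar),\]
where $d\geq 2$ and $\X^d=(X_0^d,\dots,X_N^d)$. Their conjugates are the \emph{minimally critical} maps of Ingram~\cite{mincrit}, and they form a locus $\MinCrit_d^N$ in the moduli space $\Mod$ of endomorphisms of $\PP^N$ of degree $d$. (Section~\ref{sec:family} gives an intrinsic description, and corrects the one in~\cite{mincrit}.)

The \emph{critical height} $\hcrit(f)$ is the canonical height of the ramification divisor of $f$. Silverman~\cite[Conjecture~6.29]{barbados} conjectured that for $N=1$ it is comparable to an ample height on moduli space, away from the Latt\`es maps, and this was proved in~\cite{duke}. For general $N$, Gauthier, Taflin, and Vigny~\cite{gtv} have obtained the comparison on a dense Zariski-open subset of $\Mod$, which does not by itself decide the matter on a special subvariety. Our purpose is to give a simple proof of the main theorem of~\cite{mincrit}, which treats the whole of $\MinCrit_d^N$. The symbols $\ll$ and $\asymp$ will allow both multiplicative and additive constants.

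\begin{theorem}[Ingram]\label{th:main}
Fix $N\geq 1$, $d>N^2+N+1$, and an ample Weil height $h_{\Mod}$ on $\Mod$. Then $\hcrit(f)\asymp h_{\Mod}(f)$, uniformly for $f\in\MinCrit_d^N(\Qbar)$.
\end{theorem}

We also recover the explicit form of the theorem, with the same leading coefficients. Here $h(A)$ is the height of the entries of $A$ as a projective point, and throughout the paper $c=\log((N+1)!)$.

\begin{theorem}[Ingram]\label{th:exp}
If $d>N^2+N+1$, then every minimally critical $f$ of degree $d$ over $\Qbar$ is conjugate to some $f_A$ with
\[\frac{\hcrit(f)}{N(N+1)}-\frac{c}{N}\leq h(A)\leq \frac{dN\,\hcrit(f)+(d-1)(N+1)c}{d-(N^2+N+1)}+\log N!.\]
\end{theorem}

The idea is as follows. The rows of $B=A^{-1}$ define the $N+1$ branch hyperplanes of $f_A$, and after a diagonal conjugation the sum $S$ of their heights bounds $h(B)$. If the critical height is small, then each branch hyperplane is spanned by $N$ points of small canonical height. The naive height of such a point is at most about $h(B)/(d-1)$, and so Cramer's rule bounds $S$ by about $N(N+1)S/(d-1)$. When $d-1>N(N+1)$, this forces $S$ to be small.

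The proof in~\cite{mincrit} constructs Green's functions for homogeneous forms at every place, bounds the local Lyapunov exponents from both sides, and passes to moduli space by estimating the heights of conjugating matrices. None of those steps is needed here. Working with points also makes it easy to weight the coordinates, which replaces the quadratic condition on $d$ by a linear one.

\begin{theorem}\label{th:better}
The conclusion of Theorem~\ref{th:main} holds for all $d>N+1$.
\end{theorem}

Several ingredients come from earlier work. The normalization of $B$, and the use of its rows to control $A$, are Ingram's; we prove what we need of them. The existence of small points (Lemma~\ref{lem:small}) is a special case of Zhang's inequality of successive minima~\cite[Theorem~1.10]{zhang}, which is applied to critical loci in~\cite{gtv}. We prove this case directly by cutting with a line, a familiar device (compare~\cite[\S4]{my} over function fields), so that no arithmetic intersection theory is required. Kawaguchi and Silverman~\cite{ks} bounded the coefficients of a morphism by interpolating through points of small height, and Lemma~\ref{lem:finite} is essentially due to Silverman~\cite{equidim}.

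Section~\ref{sec:family} describes the family, and Section~\ref{sec:normal} selects representatives for its conjugacy classes. Section~\ref{sec:small} produces the small points, and Section~\ref{sec:proofs} contains the proofs of the three theorems. Everything is defined over $\Qbar$.

\section{The family, and an example}\label{sec:family}

Let $H_i$ be the hyperplane $X_i=0$. The ramification divisor of $f=f_A$ is $(d-1)(H_0+\cdots+H_N)$. If $B=A^{-1}$, then
\begin{equation}\label{eq:basic}
Bf(P)=P^d\qquad\text{for all }P\in\PP^N,
\end{equation}
so $f(H_i)$ is the hyperplane whose coefficients form the $i$th row of $B$. These features characterize the family. The next lemma serves only to identify the maps under discussion, and is not used afterwards.

\begin{lemma}
An endomorphism $f$ of $\PP^N$ of degree $d\geq 2$ is conjugate to some $f_A$ if and only if its critical locus is a union of $N+1$ hyperplanes, each of which is mapped onto a hyperplane.
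\end{lemma}

\begin{proof}
One direction was just observed. For the other, let $F$ be a homogeneous lift of $f$, let the linear forms $L_i$ define the critical hyperplanes, and let $\ell_i$ define their images. The ramification index $e_i$ along $L_i=0$ is the multiplicity of $L_i$ in $\ell_i\circ F$, so $e_i\leq d$. Since $\sum(e_i-1)=(N+1)(d-1)$, every $e_i$ equals $d$, and after scaling $\ell_i\circ F=L_i^d$.

Suppose that, say, $L_0$ is a linear combination of independent forms $L_1,\dots,L_k$. As $f$ is surjective, $\ell_0$ vanishes wherever $\ell_1,\dots,\ell_k$ do, and hence lies in their span. Then $L_0^d$ is a linear combination of $L_1^d,\dots,L_k^d$. The absence of cross terms makes $L_0$ proportional to one of $L_1,\dots,L_k$, a contradiction. We may therefore choose coordinates with $L_i=X_i$. The matrix $B$ with rows $\ell_i$ now satisfies $BF(\X)=\X^d$, and it is invertible because the $X_i^d$ are independent.
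\end{proof}

In~\cite{mincrit} the family is introduced by the condition on the critical locus alone, and Lemma~7 there asserts that this implies conjugacy to some $f_A$. For $N\geq 2$, however, the condition on the images cannot be dropped. The morphism
\[g=[X_0^d:\cdots:X_{N-1}^d:X_N^d+X_0X_1^{d-1}]\]
has Jacobian determinant $d^{N+1}(X_0\cdots X_N)^{d-1}$, but $g(H_N)$ lies in no hyperplane, so $g$ is conjugate to no $f_A$. Theorem~\ref{th:exp} would thus be false if such maps were admitted. The theorems of~\cite{mincrit} are proved for the conjugates of the $f_A$, and are described in that way in its abstract and in~\cite{regular}. We treat exactly this class, and make no claim about maps such as $g$.

\section{Normalized matrices}\label{sec:normal}

Following~\cite{mincrit}, call $A\in\GL_{N+1}$ \emph{normalized} if each row of $A^{-1}$ has an entry equal to $1$.

\begin{lemma}\label{lem:normal}
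Every minimally critical map is conjugate to $f_A$ for at least one, and at most finitely many, normalized $A$.
\end{lemma}

\begin{proof}
Start with any $A\in\GL_{N+1}$, and write $B=A^{-1}=(b_{ij})$. Conjugating $\X\mapsto A\X^d$ by $T=\operatorname{diag}(t_0,\dots,t_N)$ replaces $B$ with $T^{-d}BT$. Given a function $\sigma$ from $\{0,\dots,N\}$ to itself, the new matrix has a $1$ in each position $(i,\sigma(i))$ precisely when
\begin{equation}\label{eq:torus}
t_i^d/t_{\sigma(i)}=b_{i,\sigma(i)}\qquad(0\leq i\leq N).
\end{equation}
The left side defines an endomorphism of the torus $\mathbb{G}_m^{N+1}$, with exponent matrix $dI-E$, where each row of $E$ has a single $1$ and is otherwise zero. The eigenvalues of $E$ have modulus at most $1$, so $dI-E$ is nonsingular and the endomorphism is an isogeny. Thus~\eqref{eq:torus} has finitely many solutions for every $\sigma$, and it has a solution if we choose $\sigma$ with all $b_{i,\sigma(i)}\neq0$.

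Finally, a conjugacy between $f_A$ and $f_{A'}$ permutes the critical hyperplanes $H_i$, so it is a permutation matrix times a diagonal matrix $T$. After rescaling $T$, it conjugates $A\X^d$ to $A'\X^d$ exactly, and not just up to a scalar. There are finitely many permutations and finitely many $\sigma$, so only finitely many normalized $A'$ can occur.
\end{proof}

\section{Small points on hyperplanes}\label{sec:small}

We write $h$ for the absolute logarithmic Weil height on projective space. The height of a matrix, polynomial, or effective divisor is that of its projective tuple of coefficients. For an endomorphism $f$ of $\PP^N$ of degree $d\geq 2$, the canonical heights of a point $P$ and of an effective divisor $D$ are
\[\hat h_f(P)=\lim_{n\to\infty}\frac{h(f^n(P))}{d^n}\qquad\text{and}\qquad \hat h_f(D)=\lim_{n\to\infty}\frac{h(f^n_*D)}{d^{Nn}},\]
where $\deg f^n_*D=d^{(N-1)n}\deg D$. On points, $\hat h_f\circ f=d\hat h_f$ and $\hat h_f=h+O_f(1)$~\cite{cs}. On divisors, $\hat h_f$ is Zhang's height~\cite[Theorem~2.4]{zhang}, normalized as in~\cite{mincrit, explicit}; all we use is that the limit exists, is additive in $D$, and does not depend on the coordinates. In particular,
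\begin{equation}\label{eq:crit}
\hcrit(f_A)=(d-1)\sum_{i=0}^N\hat h_{f_A}(H_i).
\end{equation}
We also recall~\cite[Theorem~VIII.5.9]{aec} that the roots $\alpha_1,\dots,\alpha_m$ of a polynomial $p$ of degree $m$ satisfy
\begin{equation}\label{eq:roots}
h(\alpha_1)+\cdots+h(\alpha_m)\leq h(p)+m\log 2.
\end{equation}

\begin{lemma}\label{lem:small}
Let $f$ be any endomorphism of $\PP^N$ of degree $d\geq 2$, let $H$ be a hyperplane, and let $\epsilon>0$. The points $P\in H$ with $\hat h_f(P)\leq\hat h_f(H)+\epsilon$ are Zariski dense in $H$.
\end{lemma}

\begin{proof}
Let $Z\subsetneq H$ be closed, let $n\geq 1$, and let $\Phi$ be a form defining $f^n_*H$, of degree $m=d^{(N-1)n}$. Since $f^n(Z)$ has codimension at least $2$, a general line misses it. Vectors of roots of unity are Zariski dense in $\AA^{N+1}$, so we can choose two such vectors $\mathbf{u},\mathbf{w}$, with $\Phi(\mathbf{u})\neq0$, which span a line missing $f^n(Z)$.

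The polynomial $\Phi(s\mathbf{u}+\mathbf{w})$ has degree $m$ in $s$, and by the triangle inequality its height is at most $h(\Phi)+m\log(2N+2)$. By~\eqref{eq:roots}, one of its roots $\alpha$ has $h(\alpha)\leq h(\Phi)/m+\log(4N+4)$. The point $R=[\alpha\mathbf{u}+\mathbf{w}]$ has $h(R)\leq h(\alpha)+\log 2$, and lies in $f^n(H)\setminus f^n(Z)$. Hence $R=f^n(P)$ for some $P\in H\setminus Z$, and
\[\hat h_f(P)=\frac{\hat h_f(R)}{d^n}\leq\frac{h(f^n_*H)}{d^{Nn}}+O_f(d^{-n}).\]
The right side tends to $\hat h_f(H)$ as $n\to\infty$.
\end{proof}

The dependence of the error term on $f$ did not matter above. The only bounds that must be uniform in $f$ come from the triangle inequality.

\begin{lemma}\label{lem:triangle}
Let $f=f_A$, let $B=A^{-1}$, and put $\delta=(h(B)+\log(N+1))/(d-1)$. Then
\begin{enumerate}
\item\label{it:points} $h(P)\leq\hat h_f(P)+\delta$ for every point $P$, and
\item\label{it:planes} $\hat h_f(H_i)\leq\delta$ for every $i$.
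\end{enumerate}
\end{lemma}

\begin{proof}
By~\eqref{eq:basic}, $dh(P)=h(Bf(P))\leq h(f(P))+(d-1)\delta$. Applying this to $f^n(P)$, dividing by $d^{n+1}$, and summing over $n\geq0$ gives~\eqref{it:points}.

For~\eqref{it:planes}, which is the easy half of an estimate in~\cite[Lemma~10]{mincrit}, let $h_1\geq h$ be the height on forms obtained by using the $\ell^1$ norm of the coefficients at the archimedean places. All the local norms are then submultiplicative. The power map is the quotient by $\mu_d^N$, so if $\Phi$ defines $D$, then $f_*D$ is defined by $\Psi(B\X)$, where
\[\Psi(\X^d)=\prod_{\zeta\in\mu_d^N}\Phi(X_0,\zeta_1X_1,\dots,\zeta_NX_N).\]
Consequently $h_1(f_*D)\leq d^Nh_1(D)+(d-1)\delta\deg f_*D$. Take $D=f^n_*H_i$, divide by $d^{N(n+1)}$, and sum over $n\geq 0$. Since $h_1(H_i)=0$, the result is $\hat h_f(H_i)\leq(d-1)\delta\sum_{n\geq0}d^{-n-1}=\delta$.
\end{proof}

\section{Moduli space, proofs of the main results}\label{sec:proofs}

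\begin{proof}[Proof of Theorem~\ref{th:exp}]
By Lemma~\ref{lem:normal}, it is enough to prove the inequalities for $f=f_A$ with $A$ normalized. Let $B=A^{-1}$, let $\delta$ be as in Lemma~\ref{lem:triangle}, and let
\[S=\sum_{i=0}^Nh(f(H_i))\]
be the sum of the heights of the rows of $B$. At each place, every row of $B$ has sup norm at least $1$. The product of these norms therefore bounds every entry of $B$, and also every cofactor, up to a factor $N!$ at the archimedean places. As $A$ is proportional to the adjugate of $B$, we obtain
\begin{equation}\label{eq:rows}
h(B)\leq S\qquad\text{and}\qquad h(A)\leq S+\log N!.
\end{equation}

Let $\epsilon>0$. The images under $f$ of the points of $H_i$ provided by Lemma~\ref{lem:small} are dense in the hyperplane $f(H_i)$, so it is spanned by points $Q_1,\dots,Q_N$ with
\begin{equation}\label{eq:span}
\hat h_f(Q_k)\leq d\big(\hat h_f(H_i)+\epsilon\big).
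\end{equation}
Up to sign, the coefficients of this hyperplane are the maximal minors of the matrix with rows $Q_k$, and so $h(f(H_i))\leq\sum_k h(Q_k)+\log N!$. Applying Lemma~\ref{lem:triangle}\eqref{it:points} and letting $\epsilon\to0$ gives
\[h(f(H_i))\leq N\big(d\hat h_f(H_i)+\delta\big)+\log N!.\]
Sum over $i$ and multiply by $d-1$. By~\eqref{eq:crit}, \eqref{eq:rows}, and $N\leq d-1$,
\[(d-1)S\leq dN\,\hcrit(f)+N(N+1)S+(d-1)(N+1)c.\]
Solving for $S$ and using~\eqref{eq:rows} again, we have the upper bound on $h(A)$.

For the lower bound, the cofactor formula gives $h(B)\leq Nh(A)+\log N!$. So by~\eqref{eq:crit} and Lemma~\ref{lem:triangle}\eqref{it:planes},
\begin{equation}\label{eq:easy}
\hcrit(f)\leq(N+1)(d-1)\delta\leq(N+1)(Nh(A)+c).
\end{equation}
This step is valid for every $d\geq 2$.
\end{proof}

To pass to moduli space, we need only know that $\Mod$ is an affine variety over $\Qbar$ whose points are the conjugacy classes~\cite[Theorem~2.24]{barbados}, together with the following general fact (compare~\cite{equidim}).

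\begin{lemma}\label{lem:finite}
Let $V\subseteq\AA^n$ be locally closed, and let $\pi:V\to\PP^m$ be a morphism with finite fibres. Then $h(\pi(x))\asymp h([1:x])$ on $V$.
\end{lemma}

\begin{proof}
By noetherian induction, we may assume that $V$ is irreducible and replace it with a dense open subset. Then $\pi$ is given by polynomials, whence $h(\pi(x))\ll h([1:x])$. Since the fibres are finite, each coordinate $x_j$ is algebraic over the function field of the image. It thus satisfies an equation $\sum_{k=0}^ep_k(\pi(x))x_j^k=0$, in which the $p_k$ are forms of a common degree and, after shrinking $V$, the leading coefficient does not vanish. Now~\eqref{eq:roots} gives $h(x_j)\ll h(\pi(x))$, and $h([1:x])\leq\sum_j h(x_j)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Up to a bounded function, some positive multiple of $h_{\Mod}$ is the height given by an embedding $\Mod\subseteq\PP^m$. The invertible matrices $B$ with a $1$ in each row form a locally closed set $V\subseteq\AA^{(N+1)^2}$, on which $h([1:B])=h(B)$. By Lemma~\ref{lem:normal}, the morphism $V\to\Mod$ sending $B$ to the class of $f_{B^{-1}}$ has finite fibres and image $\MinCrit_d^N$. So for normalized $A$ we have
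\[h_{\Mod}(f_A)\asymp h(A^{-1})\asymp h(A)\asymp\hcrit(f_A),\]
by Lemma~\ref{lem:finite}, the cofactor formula, and the inequalities just proved.
\end{proof}

The hypothesis on $d$ was used only in the upper bound for $h(A)$. Theorem~\ref{th:better} therefore follows from~\eqref{eq:easy} and our last result, which is not needed for Theorems~\ref{th:main} and~\ref{th:exp}. In its proof we repeat the argument with a twisted height, chosen so that Lemma~\ref{lem:triangle}\eqref{it:points} holds with no error term.

\begin{prop}
If $d>N+1$ and $A$ is normalized, then
\[h(A)\leq\frac{d}{d-(N+1)}\left(\frac{dN}{d-1}\,\hcrit(f_A)+(N+1)c\right)+\log N!.\]
\end{prop}

\begin{proof}
Let $f=f_A$ and $A^{-1}=(b_{ij})$. We work over any number field containing the $b_{ij}$ and the points in question, with the usual weights $n_v$, and write $\langle m\rangle_v=\max\{1,|m|_v\}$. For each place $v$, there are unique real numbers $r_{0,v},\dots,r_{N,v}\geq1$ with
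\begin{equation}\label{eq:weights}
r_{i,v}^d=\langle N+1\rangle_v\max_j|b_{ij}|_v\,r_{j,v}\qquad(0\leq i\leq N).
\end{equation}
Indeed, the $d$th roots of the right sides define a self-map of $[1,\infty)^{N+1}$, because $A$ is normalized, and this map contracts the metric $\max_i|\log(r_i/r_i')|$ by a factor $1/d$. The solution is compatible with field extensions, and is $(1,\dots,1)$ for almost all $v$. Put
\[\|\X\|'_v=\max_j\frac{|X_j|_v}{r_{j,v}},\qquad h'([\X])=\sum_vn_v\log\|\X\|'_v,\qquad\rho_i=\sum_vn_v\log r_{i,v},\]
and $\rho=\sum_i\rho_i$. If $\Y=A\X^d$, then $|X_i|_v^d=|\sum_jb_{ij}Y_j|_v\leq r_{i,v}^d\|\Y\|'_v$. Hence $dh'\leq h'\circ f$. Since $h'-h$ is bounded, iterating gives $h'\leq\hat h_f$.

Choose points $Q_1,\dots,Q_N$ spanning $f(H_i)$ as in~\eqref{eq:span}, with coordinates scaled so that the minor omitting column $j$ is $\pm b_{ij}$. Expanding that minor gives
\[|b_{ij}|_v\,r_{j,v}\leq\langle N!\rangle_v\prod_{l=0}^Nr_{l,v}\prod_{k=1}^N\|Q_k\|'_v.\]
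Take the maximum over $j$, apply~\eqref{eq:weights}, sum the logarithms over $v$, and let $\epsilon\to0$, to obtain
\[d\rho_i\leq\rho+dN\hat h_f(H_i)+c.\]
Summing over $i$, we have
\[(d-(N+1))\rho\leq\frac{dN}{d-1}\,\hcrit(f)+(N+1)c.\]
Finally, \eqref{eq:weights} shows that $|b_{ij}|_v\leq r_{i,v}^d$. Thus $S\leq d\rho$, and~\eqref{eq:rows} completes the proof.
\end{proof}

\end{document}
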